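\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Optimal Substate Lower Bounds of Concurrence and Dimension-Independent Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, the best convex monotone lower bound of concurrence that can be formed from the concurrences of any given family of substates. For two-qubit substates of an $m\otimes n$ state, it replaces the Hilbert--Schmidt norm in the known bound by an operator norm and gains a factor of up to $\sqrt{mn}/2$. We then construct a basis-independent bound that is computable by a semidefinite program of polynomial size. Up to absolute constants, it dominates the bounds from $2\otimes2$ and $2\otimes3$ substates in all local bases, the partial transposition bound and the recent nonlinear realignment bound. On explicit states it is exact and exceeds the known bounds of these types simultaneously by an unbounded factor. The substate concurrences also give a positive distillation rate that does not depend on the dimensions.
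\end{abstract}

\maketitle

\section{Introduction}

The usefulness of a quantum state for communication depends on how much entanglement it carries. A standard measure of this amount is the concurrence \cite{Wootters,Rungta,AF}. Wootters found a closed formula for two qubits \cite{Wootters}. In general the computation is NP-hard \cite{Huang}, so one has to rely on computable lower bounds.

Several kinds of lower bounds are available. In Refs.~\cite{MKB,CMGS} the Wootters formula is extended to higher dimensions. In Ref.~\cite{CAF} the concurrence is estimated by the violation of the positive partial transposition (PPT) and realignment criteria. The realignment bound has been refined many times, most recently by a nonlinear bound \cite{WMZC} that dominates those from local orthogonal observables and the linear bounds from conical 2-designs. In Ref.~\cite{MB} a bound is given in terms of purities, and in Ref.~\cite{Sun} in terms of witnesses and the trace distance. Multi-copy semidefinite programs for convex roofs are developed in Refs.~\cite{TMG,CGR}. They converge as the number of copies grows, at a rapidly growing cost.

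The work closest to ours uses substates. Ou, Fan and Fei \cite{Ou} summed the squared concurrences of all two-qubit substates. Zhao, Zhu, Fei and Li-Jost \cite{Zhao} extended this to
\begin{equation}\label{old}
C^2(\rho)\ \ge\ \tau_{s\otimes t}(\rho)=\Big[\tbinom{m-2}{s-2}\tbinom{n-2}{t-2}\Big]^{-1}\sum_{|I|=s,\,|J|=t}C^2(\rho_{I\times J}).
\end{equation}
Here $\rho$ is an $m\otimes n$ state and $\rho_{I\times J}$ is its unnormalized compression to the basis vectors $|ij\rangle$ with $i\in I$, $j\in J$. Multipartite versions followed \cite{ZZF,ZZFJ}. Inequality (\ref{old}) is an equality for pure states. It depends on the basis, however, and it can be very weak when the entanglement is spread over many substates.

In this paper we find the best way to combine substate concurrences, for substates of any size in any bases. Our bound $\Lambda$ is optimal among convex monotone bounds within a factor $2\sqrt2$ for two-qubit substates and $2+2\sqrt2$ in general. The same construction turns a separability criterion into a basis-independent bound $L$. For two-qubit substates, $L$ achieves in polynomial time, up to a constant, whatever an optimization over all local bases could achieve.

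Substates are also relevant to distillation \cite{BBPSSW}. In Refs.~\cite{Ou,Zhao} positivity of $\tau_{2\otimes2}$ or $\tau_{2\otimes3}$ is shown to imply distillability, without an estimate of the rate. We give a quantitative statement in which the dimensions do not appear.

In Section II we derive $\Lambda$ and prove its optimality. In Section III we construct $L$ and compare it with earlier bounds, first in general and then on examples. Section IV treats distillation, and Section V concludes.

\section{Optimal lower bound of concurrence from substates}

Let $H_A$ and $H_B$ have dimensions $2\le m\le n$. Vectors need not be normalized, and we write $[\psi]=|\psi\rangle\langle\psi|$. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. For $\psi=\sum a_{ij}|ij\rangle$ let $D(\psi)$ be the vector with components
$$
2(a_{ij}a_{kl}-a_{il}a_{kj}),\qquad i<k,\quad j<l .
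$$
The concurrence is $C(\psi)=\|D(\psi)\|$ \cite{AF}. It equals $\sqrt{2(1-\tr\rho_A^2)}$ for a unit vector, so $C(\psi)\le\sqrt2\|\psi\|^2$. For $\omega\ge0$, the concurrence and the concurrence of assistance \cite{LVE} are
$$
C(\omega)=\min\sum_\nu C(\psi_\nu),\qquad C_a(\omega)=\max\sum_\nu C(\psi_\nu),
$$
taken over all decompositions $\omega=\sum_\nu[\psi_\nu]$. Both are homogeneous, $C$ is subadditive and $C_a$ is superadditive.

Let $D(\psi,\phi)$ be the symmetric bilinear map with $D(\psi,\psi)=D(\psi)$, and put
$$
P(\omega,\omega')=\tr\omega\,\tr\omega'-\tr\omega_A\omega'_A-\tr\omega_B\omega'_B+\tr\omega\omega',\qquad P(\omega)=P(\omega,\omega).
$$
Expanding the components gives
\begin{equation}\label{DP}
\|D(\psi,\phi)\|^2=P([\psi],[\phi])\le\|\psi\|^2\|\phi\|^2+|\langle\psi|\phi\rangle|^2 .
\end{equation}

A \emph{filter} is an operator $F=A\otimes B$, where $A$ and $B$ are arbitrary linear maps into finite-dimensional spaces. The corresponding \emph{substate} is $\rho_F=F\rho F^\dagger$. The principal substates $\rho_{I\times J}$ in (\ref{old}) come from coordinate projections. For a finite family $\cF$ of filters, define
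\begin{equation}\label{Lambda}
\Lambda(\rho)=\inf\big\{\tr\sigma:\ \sigma\ge0,\ \ C_a(\sigma_F)\ge C(\rho_F)\ \text{for all }F\in\cF\big\}.
\end{equation}
This is a convex program, and it depends on $\rho$ only through the vector $c(\rho)=(C(\rho_F))_{F\in\cF}$.

\begin{theorem}\label{T1}
For every state $\rho$ and every family $\cF$, $C(\rho)\ge\Lambda(\rho)$.
\end{theorem}

The proof uses the positive operator
$$
\sigma(\psi,u,\theta)=\tfrac12\big(\theta\,[\psi-u]+\theta^{-1}[\psi+u]\big),\qquad\theta\ge1 .
$$

\begin{lemma}\label{L1}
(a) If $u$ is a product vector or zero, then $C(\psi)\le C_a(\sigma(\psi,u,\theta))$.

(b) Let $g(\psi)$ be the infimum of $\tr\sigma(\psi,u,\theta)$ over such $u$ and over $\theta\ge1$. Then $C(\psi)/\sqrt2\le g(\psi)\le C(\psi)$, and $g(\psi)=C(\psi)$ if $m=2$.
\end{lemma}

Proof. (a) Put $\phi_\pm=\frac12\big(\theta^{1/2}(\psi-u)\pm\theta^{-1/2}(\psi+u)\big)$. Then
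\begin{equation}\label{pm}
[\phi_+]+[\phi_-]=\sigma(\psi,u,\theta),\qquad[\phi_+]-[\phi_-]=[\psi]-[u].
\end{equation}
Since $D(u)=0$, we have $D(\psi)=D(\psi-u,\psi+u)=D(\phi_+)-D(\phi_-)$. Hence $C(\psi)\le C(\phi_+)+C(\phi_-)\le C_a(\sigma(\psi,u,\theta))$.

(b) Let $\|\psi\|=1$, and let $\lambda$ be the largest eigenvalue of $\rho_A$. It is best to choose the phase of $u$ so that $\langle u|\psi\rangle\ge0$. The infimum over $\theta\ge1$ is then $\|\psi-u\|\,\|\psi+u\|$. For fixed $x=\|u\|^2$, the smallest value of its square is $(1+x)^2-4\lambda x$. This is minimal at $x=\max(0,2\lambda-1)$, so
$$
g(\psi)=2\sqrt{\lambda(1-\lambda)}\quad(\lambda\ge\tfrac12),\qquad g(\psi)=1\quad(\lambda\le\tfrac12).
$$
For $\lambda\ge\frac12$ we have $\lambda^2\le\tr\rho_A^2\le\lambda^2+(1-\lambda)^2$, with equality on the right if $m=2$. Therefore $g^2\le C^2\le2(1-\lambda^2)\le2g^2$. For $\lambda\le\frac12$ we have $\tr\rho_A^2\le\frac12$, so $1\le C^2\le2$. \qed

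\medskip
Proof of Theorem \ref{T1}. Let $\rho=\sum_\nu[\psi_\nu]$ be optimal for $C(\rho)$ and let $\delta>0$. By Lemma \ref{L1}(b) there are product vectors $u_\nu$ and numbers $\theta_\nu$ such that $\sigma=\sum_\nu\sigma(\psi_\nu,u_\nu,\theta_\nu)$ has trace at most $C(\rho)+\delta$. A filter maps product vectors to product vectors, and $F\sigma(\psi,u,\theta)F^\dagger=\sigma(F\psi,Fu,\theta)$. Lemma \ref{L1}(a) gives
$$
C(\rho_F)\le\sum_\nu C(F\psi_\nu)\le\sum_\nu C_a\big(\sigma(F\psi_\nu,Fu_\nu,\theta_\nu)\big)\le C_a(\sigma_F).
$$
Thus $\sigma$ is feasible in (\ref{Lambda}), and we let $\delta\to0$. \qed

\medskip
We now show that $\Lambda$ cannot be substantially improved. Call a real function $\Phi$ on $[0,\infty)^{\cF}$ \emph{admissible} if it is convex, nondecreasing in each argument, and satisfies $\Phi(c(\psi))\le C(\psi)$ for all unit vectors $\psi$. For any decomposition $\rho=\sum[\psi_\nu]$ we have $c(\rho)\le\sum c(\psi_\nu)$, so an admissible $\Phi$ satisfies $\Phi(c(\rho))\le C(\rho)$. This is the argument of Refs.~\cite{Ou,Zhao}. In particular, all the bounds $\sqrt{\tau_{s\otimes t}}$ and all valid weighted versions of them are admissible.

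\begin{theorem}\label{T2}
For every family $\cF$, every admissible $\Phi$ and every state $\rho$,
$$
\Phi(c(\rho))\le(2+2\sqrt2)\,\Lambda(\rho).
$$
If all filters have two-qubit outputs, the constant can be replaced by $2\sqrt2$.
\end{theorem}

We need a dimension-independent estimate of $C_a$. Let $y=(y_{ij})$ be a nonnegative array with sum $|y|$. Put
$$
p_{ij}=\sum_{l\ne j}y_{il},\qquad q_{ij}=\sum_{k\ne i}y_{kj},\qquad z_{ij}=\sum_{k\ne i,\,l\ne j}y_{kl},
$$
and define the concave homogeneous function
$$
h(y)=2\min_{i,j}\Big(\sqrt{p_{ij}q_{ij}}+\sqrt{|y|\,z_{ij}}\Big).
$$

\begin{lemma}\label{L2}
Let $\omega\ge0$ act on any bipartite space, and let $\xi$ be a circular complex Gaussian vector with $\E[\xi]=\omega$.

(a) If $y$ is the diagonal of $\omega$ in a product basis, then $C_a(\omega)\le h(y)\le(2+\sqrt2)\sqrt{P(\operatorname{diag}y)}$.

(b) $C_a(\omega)\le\kappa\sqrt{P(\omega)}$, where $\kappa=2$ for two qubits and $\kappa=2+\sqrt2$ in general.

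(c) $\sqrt{P(\omega)}\le\E\,C(\xi)$.
\end{lemma}

Proof. (a) First let $\omega=[\phi]$ and fix $i,j$. Write $\phi=\phi'+\chi$, where $\phi'$ keeps the coefficients in row $i$ and column $j$. Only minors that use both this row and this column contribute to $D(\phi')$, and $\|D(\phi')\|=2\sqrt{p_{ij}q_{ij}}$. Moreover $D(\phi)-D(\phi')=D(2\phi'+\chi,\chi)$. By (\ref{DP}), the squared norm of this vector is at most $(4|y|-3z_{ij})z_{ij}+z_{ij}^2\le4|y|z_{ij}$. Hence $C(\phi)\le h(y)$. Since $h$ is superadditive, $C_a(\omega)\le h(y)$ follows for all $\omega$.

Next,
$$
P(\operatorname{diag}y)=\sum_{i\ne k,\,j\ne l}y_{ij}y_{kl}=\sum_{i,j}y_{ij}z_{ij}.
$$
The first expression is at least $2p_{ij}q_{ij}$ for every $i,j$. The second is at least $|y|\min z_{ij}$. Choosing the pair that minimizes $z_{ij}$ proves (a).

(b) Use the product of the eigenbases of $\omega_A$ and $\omega_B$. Passing from $\omega$ to $\operatorname{diag}y$ preserves both marginals and does not increase $\tr\omega^2$. Hence $P(\operatorname{diag}y)\le P(\omega)$, and (a) gives the general case.

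For a decomposition $\omega=\sum[\psi_\nu]$, define symmetric matrices $T^\alpha_{\nu\nu'}=D_\alpha(\psi_\nu,\psi_{\nu'})$, where $\alpha$ labels the components of $D$. By (\ref{DP}), $\sum_\alpha\|T^\alpha\|_2^2=P(\omega)$. For two qubits there is a single matrix $T$, of rank at most 4. Then $\sum_\nu|T_{\nu\nu}|\le\|T\|_1\le2\|T\|_2=2\sqrt{P(\omega)}$.

(c) Write $\xi=\sum\zeta_\nu\psi_\nu$ with independent standard complex Gaussians $\zeta_\nu$. By the Takagi factorization, $D_\alpha(\xi)$ has the law of $\sum_\nu t_\nu\zeta_\nu^2$, where the $t_\nu$ are the singular values of $T^\alpha$. We use the method of Gaussian mixtures \cite{ENT}. Let $\gamma_\nu$ be independent standard real Gaussians. The variables $\zeta_\nu^2$ and $\sqrt2\gamma_\nu\zeta_\nu$ have the same law, because both are rotation invariant and
$$
\Pr\big(\sqrt2|\gamma_\nu\zeta_\nu|>x\big)=\E\,e^{-x^2/(2\gamma_\nu^2)}=e^{-x}=\Pr\big(|\zeta_\nu^2|>x\big).
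$$
Conditioning on the $\gamma_\nu$ and using the convexity of the Euclidean norm,
$$
\E|D_\alpha(\xi)|=\sqrt2\;\E|\zeta_1|\;\E\Big(\sum_\nu t_\nu^2\gamma_\nu^2\Big)^{1/2}\ge\sqrt2\;\E|\zeta_1|\;\E|\gamma_1|\;\|T^\alpha\|_2=\|T^\alpha\|_2 .
$$
By convexity again, $\E\,C(\xi)\ge\big(\sum_\alpha(\E|D_\alpha(\xi)|)^2\big)^{1/2}\ge\sqrt{P(\omega)}$. \qed

\medskip
Proof of Theorem \ref{T2}. Let $\sigma\neq0$ be feasible in (\ref{Lambda}), put $\ell=\tr\sigma$, and let $\xi$ be Gaussian with covariance $\sigma$. Then $F\xi$ is Gaussian with covariance $\sigma_F$, and Lemma \ref{L2} gives
\begin{equation}\label{dom}
C(\rho_F)\le C_a(\sigma_F)\le\kappa\,\E\,C(F\xi)\qquad(F\in\cF).
\end{equation}
Thus $c(\rho)\le\kappa\ell\,\bar c$ componentwise, where $\bar c=\ell^{-1}\E\big(\|\xi\|^2c(\xi/\|\xi\|)\big)$. Since $\E\|\xi\|^2=\ell$, the vector $\bar c$ is a convex combination of vectors $c(\psi)$ with $\|\psi\|=1$. Hence $\Phi(\bar c)\le\sqrt2$. Product states show that $\Phi(0)\le0$.

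If $\kappa\ell\le1$, monotonicity and convexity give $\Phi(c(\rho))\le\Phi(\kappa\ell\bar c)\le\sqrt2\kappa\ell$. If $\kappa\ell>1$, then $\Phi(c(\rho))\le C(\rho)\le\sqrt2<\sqrt2\kappa\ell$. Taking the infimum over $\sigma$ completes the proof. \qed

\medskip
For the substates of Ref.~\cite{Zhao}, the concurrence of assistance can be eliminated.

\begin{corollary}\label{C1}
For any family of principal substates, of equal or different sizes,
\begin{equation}\label{socp}
C(\rho)\ge\min\big\{|y|:\ y\ge0,\ \ h(y|_{I\times J})\ge C(\rho_{I\times J})\ \text{for all members of the family}\big\}.
\end{equation}
No admissible bound exceeds the right-hand side by a factor larger than $2+2\sqrt2$.
\end{corollary}

Proof. By Lemma \ref{L2}(a), the diagonal of any $\sigma$ that is feasible in (\ref{Lambda}) is feasible in (\ref{socp}). So Theorem \ref{T1} implies (\ref{socp}). Conversely, let $y$ be feasible in (\ref{socp}) and take $\xi$ with covariance $\operatorname{diag}y$. Lemma \ref{L2}(a) and (c) give $C(\rho_F)\le(2+\sqrt2)\,\E\,C(F\xi)$. The rest of the proof of Theorem \ref{T2} uses only this inequality. \qed

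\medskip
Problem (\ref{socp}) is a second-order cone program whose size is polynomial in $mn$ and in the number of substates. It remains valid when each $C(\rho_{I\times J})$ is replaced by a known lower bound. As in Ref.~\cite{Zhao}, it therefore detects PPT entanglement whenever the bound used for a substate does.

Let $\Lambda_{2\otimes2}$ denote $\Lambda$ for the family of all principal two-qubit substates. Their concurrences $c_{ik,jl}=C(\rho_{\{i,k\}\times\{j,l\}})$ are given by the Wootters formula. To nonnegative weights $w_{ik,jl}$ on these substates, associate the symmetric $mn\times mn$ matrix $W$ with
$$
\langle ij|W|kl\rangle=w_{ik,jl}\quad(i\ne k,\ j\ne l),
$$
and with all other entries zero. Here $ik$ and $jl$ are unordered pairs, so each weight occurs four times in $W$. Write $w\cdot c=\sum_{i<k,\,j<l}w_{ik,jl}c_{ik,jl}$. The bound of Ref.~\cite{Ou} is then $\sqrt{\tau_{2\otimes2}}=\max_w 2\,w\cdot c/\|W\|_2$.

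\begin{corollary}\label{C2}
For every state $\rho$,
\begin{equation}\label{spec}
C(\rho)\ge\Lambda_{2\otimes2}(\rho)=\min_{y\ge0}\Big\{|y|:\ 2\sqrt{y_{ij}y_{kl}}+2\sqrt{y_{il}y_{kj}}\ge c_{ik,jl}\Big\}=\max_{w\ge0}\frac{w\cdot c}{\|W\|_\infty},
\end{equation}
and
\begin{equation}\label{ratio}
\tfrac12\sqrt{\tau_{2\otimes2}(\rho)}\le\Lambda_{2\otimes2}(\rho)\le\tfrac12\sqrt{mn}\,\sqrt{\tau_{2\otimes2}(\rho)} .
\end{equation}
\end{corollary}

Proof. Let a two-qubit operator $\omega\ge0$ have diagonal $y$. The triangle and Cauchy--Schwarz inequalities give $C_a(\omega)\le2\sqrt{y_{11}y_{22}}+2\sqrt{y_{12}y_{21}}$. For diagonal $\omega$, equality is attained by the vectors $\sqrt{y_{11}/2}\,|11\rangle\pm\sqrt{y_{22}/2}\,|22\rangle$ and $\sqrt{y_{12}/2}\,|12\rangle\pm\sqrt{y_{21}/2}\,|21\rangle$. So $\sigma$ may be taken diagonal in (\ref{Lambda}), which proves the first equality.

This convex program is strictly feasible, so it equals its Lagrange dual. With $x_{ij}=\sqrt{y_{ij}}$, the Lagrangian is $w\cdot c+\|x\|^2-x^TWx$. Since $W$ has nonnegative entries, the infimum over $x\ge0$ is $w\cdot c$ if $\|W\|_\infty\le1$ and $-\infty$ otherwise. This proves the second equality. Finally, (\ref{ratio}) follows from $\|W\|_\infty\le\|W\|_2\le\sqrt{mn}\,\|W\|_\infty$. \qed

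\medskip
The choice $w=c$ gives the closed formula $C(\rho)\ge\tau_{2\otimes2}(\rho)/\|W\|_\infty$. Example 1 below attains the upper ratio in (\ref{ratio}). The inequality in (\ref{spec}) is closely related to the monotonicity of the concurrence under separable operations \cite{GG}. Theorem \ref{T2} shows that no admissible use of the same data can improve on it by more than $2\sqrt2$.

\section{Lower bound of concurrence from separability criteria}

We now remove the choice of substates. Let $\cK$ be a closed convex cone of positive PPT operators that contains all separable operators. Consider finite families of block matrices, indexed by scales $\theta\ge1$, such that
\begin{equation}\label{Z}
Z_\theta=\begin{pmatrix}\rho_\theta&X_\theta\\X_\theta^\dagger&\eta_\theta\end{pmatrix}\ge0,\qquad\eta_\theta\in\cK,\qquad\sum_\theta\rho_\theta=\rho .
\end{equation}
Put $\Delta^\pm_\theta=\rho_\theta+\eta_\theta\pm(X_\theta+X_\theta^\dagger)$ and define
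\begin{equation}\label{L}
L_\cK(\rho)=\inf\tr\sigma,\qquad\sigma=\tfrac12\sum_\theta\big(\theta\Delta_\theta^-+\theta^{-1}\Delta_\theta^+\big),
\end{equation}
where the infimum is over all such families. Block matrices of this kind are familiar from fidelity bounds on the geometric measure \cite{SKB,MPS}. Here $\rho$ is split over several scales, and this is what yields the concurrence.

If $Z_\theta=\sum_\nu[\psi_\nu\oplus u_\nu]$, then $\Delta_\theta^\pm=\sum_\nu[\psi_\nu\pm u_\nu]$. The corresponding term of $\sigma$ is $\sum_\nu\sigma(\psi_\nu,u_\nu,\theta)$.

\begin{theorem}\label{T3}
For every state $\rho$:

(a) $C(\rho)\ge L_\cK(\rho)$.

(b) $L_\cK(\rho)\ge\Lambda(\rho)$ for every family of filters with outputs $2\otimes2$, $2\otimes3$ or $3\otimes2$.

(c) $L_\cK(\rho)\ge\min_{\eta\in\cK}\|\rho-\eta\|_1$.

(d) If $\cK$ is the separable cone, then $L_\cK(\rho)\ge C(\rho)/\sqrt2$. If $mn\le6$, then $L_\cK(\rho)=C(\rho)$.

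(e) Let $0<\epsilon\le1$. Let $L^\epsilon_\cK$ be the value of (\ref{L}) with the scales restricted to $1,1+\epsilon,\dots,(1+\epsilon)^N$, where $N$ is minimal with $(1+\epsilon)^N\ge4/\epsilon$. Then
$$
\frac{L_\cK^\epsilon(\rho)-\epsilon}{1+\epsilon}\le L_\cK(\rho)\le L_\cK^\epsilon(\rho).
$$
\end{theorem}

Proof. (a) Take the blocks $[\psi_\nu\oplus u_\nu]$ at the scales $\theta_\nu$ from the proof of Theorem \ref{T1}. Blocks with equal scales are added.

(b) If $\eta_\theta$ is separable, then $Z_\theta=\sum[\psi_\nu\oplus u_\nu]$ with every $u_\nu$ a product vector or zero. To see this, write $Z_\theta=\binom{M}{M'}\binom{M}{M'}^\dagger$ and $\eta_\theta=UU^\dagger$, where the columns of $U$ are product vectors. Pad the matrices with zero columns to a common width. Since $M'M'^\dagger=UU^\dagger$, there is a unitary $V$ with $M'V=U$. The columns of $\binom{M}{M'}V$ give the required decomposition.

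Now let $F$ be one of the filters. The operator $F\eta_\theta F^\dagger$ is PPT, and hence separable in these dimensions \cite{HHH}. Decompose each $(F\oplus F)Z_\theta(F\oplus F)^\dagger$ as above and apply Lemma \ref{L1}(a) to every term. Summing gives $C(\rho_F)\le C_a(\sigma_F)$. So the operator $\sigma$ in (\ref{L}) is feasible in (\ref{Lambda}).

(c) Put $\eta=\sum\eta_\theta\in\cK$. By (\ref{pm}), $\rho-\eta$ is the difference of two positive operators whose sum is $\sigma$. Hence $\|\rho-\eta\|_1\le\tr\sigma$.

(d) For the separable cone, the decomposition in (b) gives $\tr\sigma\ge\sum g(\psi_\nu)$ for some decomposition $\rho=\sum[\psi_\nu]$. Now apply Lemma \ref{L1}(b). If $mn\le6$, then $\cK$ is the separable cone and $m=2$, so $g=C$.

(e) Put $a_\theta=\tr\Delta^-_\theta$, $b_\theta=\tr\Delta^+_\theta$ and $\theta_*=(1+\epsilon)^N$. Rounding a scale $\theta\le\theta_*$ down to the grid multiplies its cost by at most $1+\epsilon$. A scale $\theta>\theta_*$ is moved to $\theta_*$. Since $\psi+u=2\psi-(\psi-u)$, we have $b_\theta\le8\tr\rho_\theta+2a_\theta$. The new cost is therefore at most
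$$
\tfrac12(\theta_*+2/\theta_*)a_\theta+4\tr\rho_\theta/\theta_*\le(1+\epsilon)\tfrac12\theta a_\theta+\epsilon\tr\rho_\theta .
$$
Summing gives $L^\epsilon_\cK\le(1+\epsilon)L_\cK+\epsilon$. The other inequality holds by definition. \qed

\medskip
The choice $\eta_1=X_1=0$, $\rho_1=\rho$ shows that $L_\cK\le1$. So (e) gives a certified lower bound within $2\epsilon$ of $L_\cK$, using $O(\epsilon^{-1}\log(2/\epsilon))$ blocks of size $2mn$. In particular, (d) and (e) evaluate the $2\otimes3$ concurrences that enter $\tau_{2\otimes3}$.

To compare with earlier work, put $\gamma_m=\sqrt{2/(m(m-1))}$. Let $\|\omega\|_R$ be the trace norm of the realigned matrix of $\omega$, and let $S_A=1-\tr\rho_A^2$, $S_B=1-\tr\rho_B^2$. The partial transposition bound \cite{CAF} and the nonlinear bound \cite{WMZC} are
$$
B_{\rm PT}(\rho)=\gamma_m\big(\|\rho^{T_A}\|_1-1\big),\qquad B_{\rm NL}(\rho)=\gamma_m\Big(\|\rho-\rho_A\otimes\rho_B\|_R-\sqrt{S_AS_B}\Big).
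$$
For an entanglement witness $\mathcal W$ with extreme eigenvalues $\lambda_\pm$, the bound of Ref.~\cite{Sun} is $B_{\mathcal W}(\rho)=-\sqrt2\,\tr(\mathcal W\rho)/(\lambda_+-\lambda_-)$.

Let $\cK_0$ be the cone generated by the PPT states with $B_{\rm NL}\le0$, and write $L=L_{\cK_0}$. The condition $B_{\rm NL}\le0$ is the enhanced realignment criterion \cite{ZZZG}, and it can be expressed by linear matrix inequalities. Indeed, let $e$, $f$ and $T$ be the coefficients of $\eta_A$, $\eta_B$ and $\eta$ in local orthonormal bases of Hermitian operators. A positive PPT operator $\eta$ lies in $\cK_0$ if and only if there are real symmetric $U,V$ with
$$
\begin{pmatrix}\tr\eta&e^T&f^T\\e&U&T\\f&T^T&V\end{pmatrix}\ge0,\qquad\tr U\le\tr\eta,\qquad\tr V\le\tr\eta .
$$
For $\tr\eta=1$, the Schur complement shows that such $U,V$ exist exactly when $\|T-ef^T\|_1^2\le(1-\|e\|^2)(1-\|f\|^2)$. Hence $L^\epsilon_{\cK_0}$ is a semidefinite program of size polynomial in $m$, $n$ and $1/\epsilon$. It is invariant under local unitaries.

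\begin{corollary}\label{C3}
For every state $\rho$:

(a) Every admissible bound from two-qubit substates, in any local bases, is at most $2\sqrt2\,L(\rho)$. If $2\otimes3$ substates are allowed, it is at most $(2+2\sqrt2)L(\rho)$. Moreover $\sqrt{\tau_{2\otimes2}(\rho)}\le2L(\rho)$ in every basis.

(b) $B_{\rm PT}(\rho)\le(m+1)\gamma_mL(\rho)\le3L(\rho)$.

(c) $B_{\mathcal W}(\rho)\le\sqrt2\,L(\rho)$ for every witness that is nonnegative on $\cK_0$, and in particular for every decomposable witness.

(d) $B_{\rm NL}(\rho)\le(m+13)\gamma_mL(\rho)\le15L(\rho)$.
\end{corollary}

Proof. Part (a) follows from Theorem \ref{T2}, Theorem \ref{T3}(b) and (\ref{ratio}). For the other parts, take a family (\ref{Z}) of cost $\ell=\tr\sigma$, and put $\eta=\sum\eta_\theta$, $\Delta=\rho-\eta$. The proof of Theorem \ref{T3}(c) shows that $\|\Delta\|_1\le\ell$. Part (b) follows from
$$
\|\rho^{T_A}\|_1-1\le\|\Delta^{T_A}\|_1+\tr\eta-1\le(m+1)\ell ,
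$$
and part (c) from $-\tr\mathcal W\rho\le-\tr\mathcal W\Delta\le(\lambda_+-\lambda_-)\ell$.

For (d), keep $\rho$ fixed and define the linear maps
$$
\Gamma(\omega)=\omega-\omega_A\otimes\rho_B-\rho_A\otimes\omega_B+(\tr\omega)\,\rho_A\otimes\rho_B,\qquad
\alpha(\omega)=\tr\big((1+\tr\rho_A^2-2\rho_A)\,\omega_A\big).
$$
Define $\beta$ as $\alpha$, with $B$ in place of $A$. Then $\alpha(\rho)=S_A$, $\beta(\rho)=S_B$, and $0\le\alpha(\omega),\beta(\omega)\le2\tr\omega$ for $\omega\ge0$. We use the standard facts $\|\omega\|_R\le m\|\omega\|_2$ and $\|x\otimes x'\|_R=\|x\|_2\|x'\|_2$. They give $\|\Gamma(\Delta)\|_R\le(m+3)\ell$.

For a state $\omega\in\cK_0$ we have
$$
\Gamma(\omega)=(\omega-\omega_A\otimes\omega_B)+(\omega_A-\rho_A)\otimes(\omega_B-\rho_B),\qquad
\alpha(\omega)=1-\tr\omega_A^2+\|\omega_A-\rho_A\|_2^2 .
$$
So $B_{\rm NL}(\omega)\le0$ and the Cauchy--Schwarz inequality give $\|\Gamma(\omega)\|_R\le\sqrt{\alpha(\omega)\beta(\omega)}$. By homogeneity this holds on all of $\cK_0$.

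Let $a_\theta,b_\theta$ be as before, and put $\ell_\theta=\frac12(\theta a_\theta+b_\theta/\theta)$. Then $\sqrt{a_\theta b_\theta}\le\ell_\theta$ and $a_\theta\le2\ell_\theta$. Applying the triangle inequality to the vectors in a decomposition of $Z_\theta$ gives
$$
\sqrt{\alpha(\eta_\theta)}\le\sqrt{\alpha(\rho_\theta)}+\sqrt{2a_\theta},\qquad2\sqrt{\tr\rho_\theta}\le\sqrt{a_\theta}+\sqrt{b_\theta},
$$
and the first inequality also holds for $\beta$. Therefore
$$
\|\Gamma(\eta_\theta)\|_R\le\sqrt{\alpha(\rho_\theta)\beta(\rho_\theta)}+4\sqrt{a_\theta\tr\rho_\theta}+2a_\theta\le\sqrt{\alpha(\rho_\theta)\beta(\rho_\theta)}+10\ell_\theta .
$$
Sum over $\theta$, use the Cauchy--Schwarz inequality and add $\|\Gamma(\Delta)\|_R$. This gives $\|\Gamma(\rho)\|_R\le\sqrt{S_AS_B}+(m+13)\ell$, which proves (d). \qed

\medskip
The factors in (b) and (d) tend to $\sqrt2$ for large $m$. In the opposite direction there is no constant at all, as the first example shows.

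\medskip
{\it Example 1.} Let $m=n=d\ge4$ be even, and let $0<\epsilon\le\frac12$. Partition the $d^2$ basis vectors in any way into $d^2/4$ tiles $\{i,k\}\times\{j,l\}$. The tiles need not come from partitions of the rows and columns. Put
$$
\rho=\frac4{d^2}\sum_{\rm tiles}\Big(\frac\epsilon2\big[\,|ij\rangle+|kl\rangle\,\big]+(1-\epsilon)\big[\,|il\rangle\,\big]\Big).
$$
The substate on each tile has concurrence $4\epsilon/d^2$. Give weight 1 to the tiles and weight 0 to the other substates. Then $W$ is a permutation matrix, and (\ref{spec}) gives $\Lambda_{2\otimes2}\ge\epsilon$. The displayed decomposition gives $C(\rho)\le\epsilon$. Hence
$$
\Lambda_{2\otimes2}(\rho)=L(\rho)=C(\rho)=\epsilon .
$$

We now evaluate the earlier bounds. A substate $\rho_{I\times J}$ has concurrence at most $4\epsilon/d^2$ times the number of tiles inside $I\times J$, and this number is at most $st/4$. Each tile lies in $\binom{d-2}{s-2}\binom{d-2}{t-2}$ substates. Therefore
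$$
\sqrt{\tau_{s\otimes t}(\rho)}\le\epsilon\sqrt{st}/d,
$$
with equality for $s=t=2$. The upper ratio in (\ref{ratio}) is thus attained.

Put $\delta=\epsilon^2/(4(1-\epsilon))$. Adding $\delta[\,|kj\rangle\,]$ inside each bracket makes every tile PPT, and hence separable. It follows that $B_{\rm PT}(\rho)\le2\gamma_d\delta$, and that $B_{\mathcal W}(\rho)\le\sqrt2\,\delta$ for \emph{every} witness, decomposable or not. Since $\|\rho\|_2\le2/d$, we have $B_{\rm NL}(\rho)\le3\gamma_d$. The purity bound $C^2\ge2(\tr\rho^2-\tr\rho_A^2)$ of Ref.~\cite{MB} is trivial, because $\tr\rho^2\le4/d^2\le1/d$.

For $\epsilon=d^{-1/2}$ and $st\le d$, all these bounds are $O(1/d)$. The new bounds give the exact value $d^{-1/2}$.

\medskip
{\it Example 2.} The gain does not require disjoint blocks. Let $d$ be odd and let $S\subset\mathbb Z_d$ have $M$ elements. Consider a maximally entangled state subject to random shifts,
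$$
\rho=\frac1{dM}\sum_{a\in S}\Big[\sum_{i\in\mathbb Z_d}|i,i+a\rangle\Big].
$$
The only nondiagonal principal two-qubit substates are those on $\{i,k\}\times\{i+a,k+a\}$ with $a\in S$. Such a substate has concurrence $2/(dM)$, unless both $a+(k-i)$ and $a-(k-i)$ lie in $S$, in which case it is separable.

Give all these substates weight 1. For each $a$, at least $d(d-M)/2$ of them are entangled, so $w\cdot c\ge d-M$. The row sums of $W$ are at most $d-1+M$. Hence (\ref{spec}) gives
$$
C(\rho)\ge\frac{d-M}{d+M-1}.
$$
This tends to 1 for $1\ll M\ll d$. The same data give only $\sqrt{\tau_{2\otimes2}}<\sqrt{2/M}$ in (\ref{old}). Since $\|\rho\|_2=M^{-1/2}$ and the marginals are maximally mixed, $B_{\rm PT}$ and $B_{\rm NL}$ are also at most $2/\sqrt M$.

\section{Substate concurrences and distillation}

Weights normalized by the operator norm can be realized by local measurements. Call a real symmetric matrix a \emph{weight matrix} if it has nonnegative entries, zero diagonal and operator norm at most 1. Let $\Phi^+=(|00\rangle+|11\rangle)/\sqrt2$.

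\begin{theorem}\label{T4}
Let $u$ be an $m\times m$ weight matrix. For each pair $i<k$, let $v^{ik}$ be an $n\times n$ weight matrix. Put
$$
Y=\sum_{i<k,\ j<l}u_{ik}\,v^{ik}_{jl}\,c_{ik,jl}.
$$
Local operations and classical communication convert one copy of $\rho$ deterministically into a two-qubit state whose fidelity with $\Phi^+$ is at least $\frac12+\frac18Y^2$. In particular, they achieve the fidelity
\begin{equation}\label{fid}
\frac12+\frac{\tau_{2\otimes2}(\rho)}{32}.
\end{equation}
\end{theorem}

Proof. Taking a Perron vector on each connected component of $u$, we obtain a vector $x$ with positive entries and $ux\le x$. Alice measures with the Kraus operators
$$
A_{ik}=\sqrt{u_{ik}}\Big(\sqrt{x_k/x_i}\;|i\rangle\langle i|+\sqrt{x_i/x_k}\;|k\rangle\langle k|\Big),\qquad i<k .
$$
They satisfy $\sum A_{ik}^\dagger A_{ik}=\operatorname{diag}((ux)_i/x_i)\le1$, and the remainder is a failure outcome. The determinant of $A_{ik}$ on its two-dimensional support is $u_{ik}$. After learning $i$ and $k$, Bob measures in the same way with $v^{ik}$. On failure they prepare $|00\rangle$. A two-qubit filter $A\otimes B$ multiplies the concurrence by $|\det A\det B|$, so the resulting two-qubit states have average concurrence $Y$.

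Let $\omega$ be one of these states, with concurrence $C$. We apply the filtering step of Ref.~\cite{VV}. If $C=0$, the parties prepare $|00\rangle$. Otherwise let $-N/2$ be the smallest eigenvalue of $\omega^{T_B}$. By Ref.~\cite{VADD},
$$
N\ge\sqrt{(1-C)^2+C^2}-(1-C)\ge C^2/2 .
$$
Write the corresponding unit eigenvector as $\sqrt2(G^\dagger\otimes1)\Psi^-$, where $\Psi^-$ is the singlet. Then $\|G\|_\infty\le\|G\|_2=1$, so Alice can apply $G$. Since $[\Psi^-]^{T_B}=\frac12-[\Phi^+]$, the unnormalized output $\omega'$ satisfies
$$
\langle\Phi^+|\omega'|\Phi^+\rangle=\tfrac12\tr\omega'+N/4 .
$$
Preparing $|00\rangle$ on failure gives the fidelity $\frac12+N/4\ge\frac12+C^2/8$. Averaging over the outcomes and using convexity gives $\frac12+Y^2/8$.

For (\ref{fid}), put $b_{ik}=(\sum_{j<l}c_{ik,jl}^2)^{1/2}$ and choose
$$
u_{ik}=\frac{b_{ik}}{\sqrt{2\tau_{2\otimes2}}},\qquad v^{ik}_{jl}=\frac{c_{ik,jl}}{\sqrt2\,b_{ik}},
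$$
with $0/0=0$. These matrices have Hilbert--Schmidt norm at most 1, so they are weight matrices. They give $Y=\frac12\sqrt{\tau_{2\otimes2}}$. \qed

\medskip
By twirling and adding noise, the output can be made into the two-qubit isotropic state with fidelity exactly (\ref{fid}). Such a state is distillable at a positive rate whenever its fidelity exceeds $\frac12$ \cite{BBPSSW}. The distillable entanglement of $\rho$ is therefore at least a fixed positive function of $\tau_{2\otimes2}(\rho)>0$, for all $m$ and $n$. This is a quantitative form of the criterion of Ref.~\cite{Ou}.

The general statement can be much stronger than (\ref{fid}). In Example 1, suppose that the tiles are products of a pairing of the rows and a pairing of the columns. The adjacency matrices of the pairings give $Y=\epsilon$, whereas $\frac12\sqrt{\tau_{2\otimes2}}=\epsilon/d$.

\section{Conclusions}

We have identified, up to an absolute constant, the strongest convex monotone lower bound of concurrence that any family of substates can provide. For principal substates it is an explicit cone program. For two-qubit substates it improves the known bound by a factor of up to $\sqrt{mn}/2$. The construction also gives a basis-independent semidefinite bound. This bound is within absolute constants of all $2\otimes2$ and $2\otimes3$ substate bounds, the partial transposition bound, the bounds from decomposable witnesses and the nonlinear realignment bound, and it can exceed the known bounds of these types by an unbounded factor. The substate concurrences further guarantee a dimension-independent distillation rate.

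The constants in these comparisons cannot all be removed. The bound $L$ never exceeds 1, while the concurrence can approach $\sqrt2$, so for strongly entangled states one should take the maximum of $L$ and the earlier bounds. We do not know the best constants in Theorem \ref{T2}, or how much can be gained from nonconvex functions of the substate concurrences.

\end{document}
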